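# On the uniqueness of multivariate quantiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether a number is a quantile of a real random variable depends only on the side on which the observations fall, and not on their distance from it. Moreover, the region between two quantiles is convex. This paper determines the multivariate quantiles that keep both properties, assuming only translation invariance and continuity in total variation.

If no direction is preferred, the solution is unique up to relabeling: it is Tukey's halfspace depth. If the quantiles respect the partial order given by a convex cone, the solutions are the lower envelopes of relabeled univariate ranks, taken over the linear orderings compatible with the cone. Under the componentwise order, equivariance under monotone transformations leaves only the marginal quantiles.

Two impossibility results are also obtained. None of these solutions characterizes all distributions. In addition, with or without convexity, no nonconstant rotation invariant index that ignores distances and has bounded sensitivity to contamination is distribution-free.

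## 1. Introduction

On the real line there is one accepted notion of quantile. In higher dimensions there are many. They include the halfspace depth of Tukey [25], the simplicial depth of Liu [19], the geometric quantiles of Chaudhuri [7], the zonoid regions of Koshevoy and Mosler [18], and the transport quantiles of Chernozhukov, Galichon, Hallin and Henry [8] and Hallin et al. [14]. Barnett [1] and Serfling [23] survey the earlier literature. Each definition keeps some univariate properties and loses others. The basic question is which of these losses are unavoidable, and whether the univariate properties single out any definition.

Belloni and Winkler [3] identify the property that should come first. A univariate quantile uses the data only through comparisons, so the magnitudes of observations away from the quantile play no role. They build *partial quantiles* on this principle, using a given partial order, and study their equivariance, robustness, regions and ability to characterize the distribution. They close by raising axiomatic questions.

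We take their principle as an axiom. An index attached to a point $x$ is called *ordinal* if it does not change when probability mass slides along the rays issuing from $x$. On the line, the ordinal indices are the functions of $P(X\le x)$. In higher dimensions, every functional of a distribution on the sphere defines one. Partial quantiles under cone orders are ordinal, and so are the halfspace, simplicial and spatial depths. The last two are known to have nonconvex regions for some distributions (Zuo and Serfling [27], Nagy [20]).

We show that convexity almost completely determines an ordinal index. There are three main results.

First, a continuous ordinal index that has convex regions and is invariant under rigid motions is a monotone function of halfspace depth. The hypotheses do not mention halfspaces, projections or affine maps. They require no differentiability and no concavity with respect to the distribution. To our knowledge, no uniqueness theorem of this kind was available; Section 4.4 discusses the closest results.

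Second, we solve the same problem under a cone order. The resulting regions are directional quantile envelopes in the sense of Kong and Mizera [17] and Hallin, Paindaveine and Šiman [15], with a level that may depend on the direction. The cone quantiles of Hamel and Kostner [16] are the case of a constant level.

Third, we show that two familiar defects of order-based definitions cannot be repaired in this framework. Convex ordinal regions cannot characterize every distribution. Robust, rotation invariant ordinal regions cannot have probability contents that are free of the distribution.

The main proof works in the space of distributions of directions. We touch the boundary of a level set of the index with a ball. The normal vector at the point of contact serves as an influence function, and convexity forces it to be the indicator of a hemisphere, up to constants. We then use the roughness of the family of hemispheres in $L^2$ to show that each component of the level set is convex.

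## 2. Ordinal quantiles

This section introduces the class of indices under study and the conditions imposed on them.

### 2.1. Definitions

Throughout, $d\ge2$, and $\mathcal P$ is the set of absolutely continuous probability distributions on $\mathbb R^d$ with the total variation norm $\|\cdot\|_1$. Let $S$ be the unit sphere, $\omega$ its uniform probability measure, and $\mathcal M\subset L^1(\omega)$ the set of probability densities on $S$. We write $m(A)=\int_A m\,d\omega$.

**Definition 1.** A *quantile index* is a function $D:\mathbb R^d\times\mathcal P\to[0,1]$. Its *regions* are the sets $\{x:D(x;P)>c\}$.

**Definition 2.** For $X\sim P$, the *direction law* $P_x\in\mathcal M$ is the density of $(x-X)/|x-X|$. The same notation is used for finite measures.

For $\theta\in S$, let $H_\theta=\{u\in S:\langle\theta,u\rangle\ge0\}$. The rank of $x$ in direction $\theta$ and the halfspace depth of $x$ are
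$$
F_\theta(x;P)=P(\langle\theta,X\rangle\le\langle\theta,x\rangle)=P_x(H_\theta),\qquad
\mathrm{HD}(x;P)=\min_{\theta\in S}F_\theta(x;P).
$$
In the language of [3], $F_\theta$ is the partial quantile index for the complete ordering defined by $\langle\theta,\cdot\rangle$.

### 2.2. Assumptions

**Q.1. *Regularity.*** The value $D(x;P)$ is unchanged when $x$ and $P$ are translated together, and $P\mapsto D(x;P)$ is continuous in total variation.

**Q.2. *Ordinality.*** If $P_x=Q_x$, then $D(x;P)=D(x;Q)$.

**Q.3. *Convexity.*** For every $P\in\mathcal P$, all regions are convex.

The continuity in Q.1 is weaker than weak continuity. Condition Q.3 says that $D(\cdot;P)$ is quasi-concave. Under Q.1 it suffices to require this on a dense subset of $\mathcal P$, such as the finite Gaussian mixtures.

### 2.3. Structural properties

Every $m\in\mathcal M$ is the direction law at $x$ of $x-RU$, where $U\sim m$ and $R$ is independent and uniform on $[1,2]$. This correspondence preserves total variation distances. Hence Q.1 and Q.2 hold if and only if
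$$
D(x;P)=\Psi(P_x)\quad\text{for a continuous }\Psi:\mathcal M\to[0,1].\tag{2.1}
$$
Since translation is continuous in $L^1(\mathbb R^d)$, the maps $x\mapsto P_x$ and $x\mapsto D(x;P)$ are then continuous.

For example, $\Psi(m)=1-|\int u\,m(u)\,d\omega|$ gives the spatial depth. If $x\succcurlyeq y$ means $x-y\in K$ for a convex cone $K$, then $\Psi(m)=m(K\cap S)$ gives $P(X\preccurlyeq x)$. This is the product of the partial quantile index and the probability of comparison in [3].

For scale invariant indices, ordinality amounts to asking that $x$ should not become less central when the data move toward it.

**Proposition 1 (Monotonicity under attraction).** *Assume Q.1, and assume that $D(x;P)$ is unchanged when $P$ is dilated about $x$. Then Q.2 holds if and only if $D(x;P')\ge D(x;P)$ whenever $X\sim P$ and $x+\Lambda(X-x)\sim P'\in\mathcal P$ for a random variable $\Lambda\in(0,1]$, possibly dependent on $X$.*

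## 3. Classification of ordinal quantiles

We treat in turn the case of no preferred direction, the case of a partial order, and the general case.

### 3.1. Rotation invariant indices

An index is *rotation invariant* if it is unchanged when $x$ and $P$ are rotated together.

**Theorem 1 (Uniqueness of halfspace depth).** *A quantile index is rotation invariant and satisfies Q.1–Q.3 if and only if*
$$
D(x;P)=\psi\bigl(\mathrm{HD}(x;P)\bigr)\qquad\text{for all }x\in\mathbb R^d,\ P\in\mathcal P,
$$
*for a continuous nondecreasing function $\psi:[0,1/2]\to[0,1]$.*

The function $\psi$ does not depend on $P$. It only relabels or merges the regions of Tukey.

**Comment 3.1.** Affine invariance, the first requirement in [27], is a conclusion here. In the other direction, Proposition 1 shows that halfspace depth is, up to relabeling, the only continuous, affine invariant, quasi-concave depth that is monotone under attraction. Every other rotation invariant index of the form (2.1) has a nonconvex region at some finite Gaussian mixture.

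### 3.2. Indices that respect a partial order

As in Example 1 of [3], let $K$ be a convex cone that has nonempty interior and contains no line, and let $x\succcurlyeq y$ mean $x-y\in K$. The linear orderings compatible with $\succcurlyeq$ are indexed by
$$
\Theta_K=\{\theta\in S:\langle\theta,e\rangle\ge0\text{ for all }e\in K\}.
$$
An index is *monotone* if $x\succcurlyeq y$ implies $D(x;P)\ge D(y;P)$ for every $P$.

**Theorem 2 (Quantiles under cone orders).** *Assume Q.1. A quantile index is monotone and satisfies Q.2 and Q.3 if and only if*
$$
D(x;P)=\inf_{\theta\in\Theta_K}\psi_\theta\bigl(F_\theta(x;P)\bigr)\qquad\text{for all }x\in\mathbb R^d,\ P\in\mathcal P,\tag{3.1}
$$
*for nondecreasing functions $\psi_\theta:[0,1]\to[0,1]$.*

Thus the only way to obtain convex ordinal regions is to complete the partial order linearly, take univariate quantiles for each completion, and intersect.

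Partial quantiles are equivariant under order-preserving transformations ([3], Proposition 1). Adding this requirement removes all dependence on the joint behavior of the components.

**Corollary 1 (Componentwise order).** *Let $K=\mathbb R^d_+$, and let $D$ be monotone and satisfy Q.1–Q.3. Assume that $D$ is unchanged when a map $h(y)=(h_1(y_1),\dots,h_d(y_d))$ is applied to both $x$ and $X$, whenever the $h_j$ are increasing bi-Lipschitz bijections of $\mathbb R$. Then, for nondecreasing functions $\psi_j$,*
$$
D(x;P)=\min_{1\le j\le d}\psi_j\bigl(P(X_j\le x_j)\bigr).
$$

### 3.3. The general case

Without rotation invariance or monotonicity, the regions are still envelopes of directional quantiles.

**Theorem 3 (Structure of convex ordinal regions).** *Assume Q.1–Q.3. Then $D(x;P)$ is determined by the ranks $F_\theta(x;P)$, $\theta\in S$. Moreover, for every $c$ there is a countable family of upper semicontinuous functions $a:S\to[0,1)$, not depending on $P$, with the following property. If $P$ has a positive density, the region $\{x:D(x;P)>c\}$ is either empty or equal to*
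$$
\{x:F_\theta(x;P)>a(\theta)\text{ for all }\theta\in S\}
$$
*for some $a$ in the family.*

Example 4 shows that more than one function $a$ may be needed.

## 4. Additional issues

We now consider two further properties of univariate quantiles: they determine the distribution, and their regions have known probabilities. We then discuss empirical measures and earlier work.

### 4.1. Characterization properties

The index $P(X\preccurlyeq x)$ is ordinal and determines $P$ ([3], Lemma 4). Zonoid regions are convex and determine every distribution with a finite mean [18]. Nagy [21] showed that halfspace depth does not determine every distribution. Our classification shows that no other choice of index can avoid this failure.

**Corollary 2 (Failure of characterization).** *Let $D$ satisfy Q.1–Q.3 and be either rotation invariant or monotone for a cone order. Then there are $P\ne Q$ in $\mathcal P$ such that $D(x;P)=D(x;Q)$ for all $x$.*

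### 4.2. Probability content

On the line, the rank of $X$ is uniformly distributed for every continuous distribution. Recovering this property is a principal motivation for transport quantiles [8, 14]. The next result, which does not use convexity, shows that a robust and rotation invariant index with this property must use more than directions.

**Theorem 4 (No distribution-free ordinal index).** *Let $D$ be rotation invariant and satisfy Q.1 and Q.2. Assume that $|D(x;P)-D(x;Q)|\le L\|P-Q\|_1$ for some $L<\infty$. If the law of $D(X;P)$, $X\sim P$, is the same for all $P\in\mathcal P$, then $D$ is constant.*

The Lipschitz condition says that a fraction $\varepsilon$ of contamination changes the index by $O(\varepsilon)$. The halfspace, simplicial and spatial depths all satisfy it. For $d=1$ the theorem is false, as halfspace depth itself shows.

### 4.3. Empirical measures

Suppose that the index in Theorem 1 is also defined for distributions without a density. Smoothing by a Gaussian kernel shows that $D(x;P)=\psi(\mathrm{HD}(x;P))$ whenever $D(x;\cdot)$ and $\mathrm{HD}(x;\cdot)$ are both weakly continuous at $P$.

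Halfspace depth is weakly continuous at the empirical measure of $n\ge d$ points if any $d$ of the vectors $X_i-x$ are linearly independent. Indeed, a halfspace bounded at $x$ can then be tilted to exclude all data points on its boundary, so open and closed halfspaces give the same minimum. Hence Theorem 1 identifies the sample version at every such configuration at which $D(x;\cdot)$ is weakly continuous.

### 4.4. Comparison with earlier axiomatic results

Liu [19] and Zuo and Serfling [27] list desirable properties of a depth, and many depths satisfy them. Dyckerhoff [12] studies depths that are infima of univariate depths of projections. That form is a hypothesis there and a conclusion here. Carrizosa [5] gives an equivalent expression for halfspace depth in terms of distances. Schnider [22] gives axioms under which a sample depth lies between the Tverberg and halfspace depths, which determines it up to a factor depending on $d$.

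Uniqueness theorems are known in two neighboring settings. Chambers [6] characterizes univariate quantiles by monotonicity and ordinal equivariance. Border and Jordan [4] characterize point-valued voting rules that behave like coordinatewise medians. Their notion of an uncompromising rule is a close relative of Q.2.

## 5. Illustrative examples

The first three examples show that convexity, ordinality and continuity are each needed in Theorem 1.

**Example 1 (Star-shaped regions).** Let
$$
D(x;P)=\frac12\,\mathrm{HD}(x;P)+\frac12\int_S\min\Bigl\{F_\theta(x;P),\frac1{d+1}\Bigr\}\,d\omega(\theta).
$$
This index is rotation invariant and satisfies Q.1 and Q.2. A point $z$ of maximal halfspace depth has $\mathrm{HD}(z;P)\ge1/(d+1)$; see [11]. Along a ray from $z$, each $F_\theta$ is either nonincreasing or at least $1/(d+1)$. Hence $D$ is nonincreasing along these rays, as required in [27].

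However, $D$ is not a function of $\mathrm{HD}$. The uniform direction laws on a hemisphere and on a small cap both give $\mathrm{HD}=0$, but they give different values of $D$. Thus convexity cannot be weakened to star-shapedness.

**Example 2 (A robust convex depth that uses distances).** With $\ell(t)=1/(1+e^{-t})$, let
$$
D(x;P)=\inf_{w\in\mathbb R^d}E\,\ell(\langle w,x-X\rangle).
$$
This index is affine invariant and satisfies Q.1 and Q.3. For Gaussian $P$ it equals $\mathrm{HD}$, by Anderson's inequality and the limit $|w|\to\infty$. If $P_x$ is uniform and $P$ has a mean different from $x$, then small values of $w$ give $D(x;P)<1/2=\mathrm{HD}(x;P)$. So $D$ is not a function of $\mathrm{HD}$.

**Example 3 (A discontinuous index).** Let $D(x;P)=1$ if $P_x$ is uniform, and $D(x;P)=0$ otherwise. If $x\ne y$, then $P_x\ne P_y$, since otherwise $P$ would vanish on every slab bounded by parallel hyperplanes through $x$ and $y$. Thus $D(\cdot;P)$ is nonzero at no more than one point, and all hypotheses of Theorem 1 hold except continuity.

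**Example 4 (Two families of envelopes).** On the circle let $m_1(t)=1+\cos3t$ and $m_2(t)=1$. For $0<\eta<1/(6\pi)$, set
$$
\Psi(m)=\max_{j=1,2}\Bigl(\eta-\max_\theta|m(H_\theta)-m_j(H_\theta)|\Bigr)_+.
$$
Each term separately has convex regions, since these are intersections of slabs. The difference $m_1(H_\theta)-m_2(H_\theta)$ exceeds $2\eta$ at three directions that sum to zero. If the first term were positive at $P_x$ and the second at $P_y$, all three directions would satisfy $\langle\theta,x-y\rangle>0$, which is impossible. Hence Q.3 holds, and the relevant term depends on $P$.

## 6. Conclusions

Ordinality and convexity leave very little choice in the definition of multivariate quantiles. They lead to halfspace depth when no direction is preferred, and to the envelopes (3.1) under a cone order. A definition in either setting that characterizes all distributions must give up convex regions, as partial quantiles do, or use distances, as zonoid regions do, or be discontinuous.

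We have not determined whether the Lipschitz condition in Theorem 4 can be removed. It also remains to classify the distribution-free ordinal indices that are not rotation invariant. The functions of a single rank $F_\theta$ are the only examples we know.

## Appendix A: Section 2 proofs

**Proof of Proposition 1.** Under Q.2 the stated inequality is an equality. Conversely, take $x=0$ and suppose that $P_0=P'_0$.

Assume first that both distributions are carried by $\{1/k\le|y|\le k\}$. Couple $X\sim P$ and $X'\sim P'$ so that they lie on the same ray. Then $X'/k^2=\Lambda X$ with $0<\Lambda\le1$. Dilation invariance gives $D(0;P')\ge D(0;P)$, and equality follows by symmetry.

In general, replace the radius by an independent uniform variable on $[1,2]$ whenever it falls outside $[1/k,k]$. This preserves the direction law and absolute continuity. Let $k\to\infty$ and use Q.1. ∎

## Appendix B: Section 3 proofs

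Throughout this appendix Q.1–Q.3 hold and $\Psi$ is given by (2.1). We set $\Theta=S$ for Theorems 1 and 3, and $\Theta=\Theta_K$ for Theorem 2. For Corollary 1, $\Theta$ is the set of standard basis vectors. We write
$$
s_\theta(u)=\operatorname{sign}\langle\theta,u\rangle,\qquad
\varphi_v(\theta)=\int s_\theta v\,d\omega,\qquad
v^{\rm o}(u)=\frac{v(u)-v(-u)}2 .
$$
Thus $m(H_\theta)=(1+\varphi_{m^{\rm o}}(\theta))/2$.

We use three classical results.

- **Nearest points** (Edelstein [13]). In a Hilbert space, the points that have a nearest point in a given nonempty closed set are dense.
- **Alexandrov's theorem** ([26], Theorem 14.25). Let $f$ be concave on an open convex subset of $\mathbb R^k$. For almost every $y$ there is a symmetric matrix $A$ such that every selection $p$ of supergradients satisfies $p(y+h)=p(y)+Ah+o(|h|)$. The distributional Hessian of $f$ has density $A$ and a negative semidefinite singular part.
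- **The Tietze–Nakajima theorem** [24]. A closed, connected, locally convex subset of $\mathbb R^k$ is convex.

The use of nearest points in place of derivatives comes from proximal analysis [9]. Step 2 of the next proof is in the spirit of Debreu and Koopmans [10], where quasi-concavity of a sum forces concavity of summands.

**Lemma 1 (Influence functions).** *Let $m\in\mathcal M$ be bounded below by a positive constant, and let $g$ be a Schwartz distribution on $S$ with $g(1)=0$. Suppose that every smooth $v$ with $\int v\,d\omega=0$ and $g(v)>0$ satisfies*
$$
\Psi(m+\varepsilon v)>\Psi(m)\quad\text{for all small }\varepsilon>0.\tag{B.1}
$$
*Then there are $\lambda\ge0$ and $\theta\in\Theta$ such that $g(v)=\lambda\varphi_v(\theta)$ for all smooth $v$.*

**Proof.** Extend $g$ to a distribution $G$ on $\mathbb R^d$, homogeneous of degree zero, by
$$
G(\chi)=g\Bigl(u\mapsto|S|\int_0^\infty\chi(tu)t^{d-1}dt\Bigr),
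$$
where $|S|$ is the area of the sphere. Every smooth function on $S$ is such a ray integral, so $G$ determines $g$. Below, $\sigma$ denotes a nonnegative function in $C_c^\infty(\mathbb R^d)$, also viewed as a measure. Its direction laws $\sigma_x$ are smooth, and $(G*\sigma)(x)=g(\sigma_x)$. A superscript $R$ denotes the image of a measure under $y\mapsto Ry$.

*Step 1. Every $G*\sigma$ is quasi-concave.* For small $\varepsilon$, we have $m-\varepsilon\sigma_0\ge0$. Choose an absolutely continuous measure $Q$ with $Q_0=m-\varepsilon\sigma_0$, and put $P^{(R)}=\varepsilon\sigma+Q^R\in\mathcal P$. Since $(Q^R)_x=Q_{x/R}$,
$$
P^{(R)}_0=m,\qquad P^{(R)}_x\to m+\varepsilon(\sigma_x-\sigma_0)\quad\text{in }L^1\text{ as }R\to\infty.\tag{B.2}
$$
Suppose that $G*\sigma$ is not quasi-concave. After translating $\sigma$, there are points $x_\pm$ with $0$ between them and $g(\sigma_{x_\pm}-\sigma_0)>0$. Fix $\varepsilon$ so small that (B.1) holds for both differences. For large $R$, (B.2) gives $D(x_\pm;P^{(R)})>D(0;P^{(R)})$, contrary to Q.3.

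*Step 2. Every directional derivative of $G$ has one sign.* Put
$$
L_e(\sigma)=\partial_e(G*\sigma)(0),\qquad N_e(\sigma)=\partial_e^2(G*\sigma)(0).
$$
By Step 1, $L_e(\sigma)=0$ implies $N_e(\sigma)\le0$. By homogeneity, $L_e(\sigma^R)=L_e(\sigma)/R$ and $N_e(\sigma^R)=N_e(\sigma)/R^2$.

Suppose that $L_e$ takes both signs. Given $\sigma$, choose $\tilde\sigma\ge0$ with $L_e(\tilde\sigma)=-L_e(\sigma)$. Then $L_e(\sigma+R\tilde\sigma^R)=0$, so $N_e(\sigma)+N_e(\tilde\sigma)/R\le0$. Letting $R\to\infty$ shows that $\partial_e^2G\le0$.

The set of $e$ for which $L_e$ takes both signs is open. It therefore contains the columns $b_1,\dots,b_d$ of an invertible matrix $B$. With $\Delta_B=\sum_i\partial_{b_i}^2$, the distribution $-\Delta_BG$ is a nonnegative measure. Take $\chi(x)=f(|B^{-1}x|)$, where $f\ge0$ is smooth, compactly supported and equal to one on an arbitrarily long interval $[0,T]$. Each ray integral of $\Delta_B\chi$ is a multiple of
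$$
\int_0^\infty\bigl(t^{d-1}f'(t)\bigr)'dt=0.
$$
Hence $(\Delta_BG)(\chi)=0$, and so $\Delta_BG=0$. By Weyl's lemma $G$ is smooth. Being homogeneous of degree zero, it is constant. This contradicts the assumption on $L_e$.

*Step 3. Identification of $G$.* If two nonzero vectors are not positively proportional, some linear functional has opposite signs on them. By Step 2, all the vectors $\nabla(G*\sigma)(0)$ therefore lie on a single ray $[0,\infty)\theta$. It follows that $\partial_eG=0$ for $e\perp\theta$, and that $\partial_\theta G\ge0$. Thus $G$ is a nondecreasing function of $\langle\theta,x\rangle$. Homogeneity and $g(1)=0$ give $G=\lambda\operatorname{sign}\langle\theta,\cdot\rangle$ with $\lambda\ge0$.

*Step 4. The direction belongs to $\Theta$.* We may assume $\lambda>0$. Suppose that $D$ is monotone, and let $e\in K$. If $g(\sigma_{-e}-\sigma_0)>0$, then (B.1) and (B.2) contradict monotonicity. So $G$ is nondecreasing along $K$, that is, $\theta\in\Theta_K$.

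In the setting of Corollary 1, let $B$ be a positive diagonal matrix, and let $B\sigma$ be the image of $\sigma$ under $B$. Choose an admissible $h$ that agrees with $B$ on a cube centered at $0$ containing the support of $\sigma$, and that satisfies $h_j(t)=t$ for $|t|\ge T$, for some large $T$. As $R\to\infty$, the $Q^R$-measure of $\{\min_j|y_j|<T\}$ tends to zero. Applying $h$ to $P^{(R)}$ and passing to the limit gives
$$
\Psi\bigl(m+\varepsilon((B\sigma)_0-\sigma_0)\bigr)=\Psi(m).
$$
By (B.1), $g((B\sigma)_0)\le g(\sigma_0)$. The same argument for $B^{-1}$ gives equality. So the halfspace with normal $\theta$ is invariant under all positive diagonal matrices. Since $\theta\in\Theta_K$, it is a standard basis vector. ∎

We apply Lemma 1 in two Hilbert spaces $\mathcal H$. Each comes with an open convex set $\Omega$, a continuous function $\Phi$ on $\Omega$, and a linear map $\Pi:C^\infty(S)\to\mathcal H$ with dense range.

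(a) $\mathcal H$ consists of the mean zero functions in the Sobolev space $H^d(S)$, which embeds continuously in $C(S)$. Here $\Omega=\{y:\min(1+y)>0\}$, $\Phi(y)=\Psi(1+y)$, and $\Pi v=v-\int v\,d\omega$.

(b) $\mathcal H$ consists of the odd functions in $L^2(\omega)$. Here $\Omega=\{y:\|y\|_1<1\}$, $\Phi(y)=\Psi(y+|y|+1-\|y\|_1)$, and $\Pi v=v^{\rm o}$.

In both cases the argument of $\Psi$ is a density that is bounded away from zero. For a fixed level $c$, define
$$
C=\{y\in\Omega:\Phi(y)>c\},\qquad r(y)=\operatorname{dist}(y,\mathcal H\setminus C),\qquad r_0(y)=\operatorname{dist}(y,\mathcal H\setminus\Omega),
$$
and let $U$ be the open set $\{0<r<r_0\}$. Let $n_\theta$ be the unit vector that represents a positive multiple of the functional $y\mapsto\varphi_y(\theta)$ on $\mathcal H$. It depends continuously on $\theta$. In case (b), $n_\theta=s_\theta$.

**Lemma 2 (Normal vectors).** *Consider case (a), or case (b) under the assumption that $\Psi(m)$ depends only on $m^{\rm o}$. For every $y\in U$ there is $\theta=\theta(y)\in\Theta$ such that $y-r(y)n_\theta\notin C$. Consequently,*
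$$
r(y+h)\le r(y)+\langle n_\theta,h\rangle+\frac{\|h\|^2}{2r(y)}\qquad\text{for all }h\in\mathcal H.\tag{B.3}
$$

**Proof.** Suppose first that $y$ has a nearest point $z$ in $\mathcal H\setminus C$, and put $n=(y-z)/r(y)$. Since $r(y)<r_0(y)$, we have $z\in\Omega$ and $\Phi(z)\le c$. Let $m$ be the density that appears in the definition of $\Phi(z)$, and let $g(v)=\langle n,\Pi v\rangle$.

If $v$ is smooth, has mean zero and satisfies $g(v)>0$, then for small $\varepsilon$ the point $z+\varepsilon\Pi v$ lies in the open ball of radius $r(y)$ about $y$. Hence
$$
\Psi(m+\varepsilon v)=\Phi(z+\varepsilon\Pi v)>c\ge\Psi(m).
$$
Lemma 1 gives $n=n_\theta$ for some $\theta\in\Theta$.

Such points $y$ are dense in $U$. Since $\Theta$ is compact and $\mathcal H\setminus C$ is closed, the first assertion extends to all of $U$. Finally, $r(y+h)\le\|r(y)n_\theta+h\|$, which implies (B.3). ∎

**Lemma 3 (Reduction to odd parts).** *The value $\Psi(m)$ depends only on $m^{\rm o}$.*

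**Proof.** The heat semigroup on $S$ commutes with $u\mapsto-u$. By smoothing, mixing with the uniform density and continuity, it suffices to compare smooth positive densities $m,m'$ whose difference $w=m'-m$ is even.

Suppose that $\Psi(m)>\Psi(m')=c$, and work in case (a). The function $\rho(t)=r(m-1+tw)$ is Lipschitz on $[0,1]$, with $\rho(0)>0=\rho(1)$. Along this segment, $r_0\ge\delta$ for some $\delta>0$. Since $w$ is even, $\langle n_\theta,w\rangle=0$ for all $\theta$. By (B.3), $\rho'=0$ at every interior point of differentiability where $0<\rho<\delta$. Thus $\min(\rho,\delta)$ is constant, a contradiction. ∎

From now on we work in case (b). The next lemma is the main step. It exploits the fact that a function of very small $L^2$ norm can change the gradient of $\varphi_v$ at a given point by any prescribed amount.

**Lemma 4 (Local concavity).** *The function $r$ is concave on a neighborhood of each point of $U$.*

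**Proof.** Let $V\subset U$ be an open ball on which $r\ge r_1>0$. By (B.3), $r(y)-\|y\|^2/(2r_1)$ is concave on $V$. Fix $y_0\in V$ and an odd polynomial $v$. Let $E_k$ be the space of odd polynomials on $S$ of degree at most $2k+1$, with $k$ so large that $v\in E_k$. For $w\in E_k$ the function $\varphi_w$ is smooth, as one sees by rotating $w$ instead of $\theta$. Its gradient on $S$ is denoted by $\nabla\varphi_w$.

*Step 1. The Hessian depends only on a gradient at one point.* Apply Alexandrov's theorem on $V\cap(y_0+E_k)$. For almost every $y$ in this set, there is a symmetric bilinear form $A$ on $E_k$ such that, with $\theta=\theta(y)$,
$$
\varphi_w(\theta(y+h))-\varphi_w(\theta)=A(h,w)+o(\|h\|),\qquad A(w,w)\le\frac{\|w\|^2}{r_1},\tag{B.4}
$$
for $h,w\in E_k$.

For a linear function $w=\langle b,\cdot\rangle$, we have $\varphi_w(\theta)=\kappa\langle b,\theta\rangle$, where $\kappa=\int|u_1|\,d\omega>0$. Hence (B.4) gives $|\theta(y+h)-\theta|=O(\|h\|)$. Using (B.4) again, we conclude that
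$$
\nabla\varphi_w(\theta)=0\quad\Longrightarrow\quad A(\cdot,w)=0.\tag{B.5}
$$

*Step 2. Replacement by a polynomial of small norm.* Put $b=\nabla\varphi_v(\theta)/\kappa$, which is orthogonal to $\theta$, and let
$$
v_k(u)=\langle b,u\rangle\bigl(1-\langle\theta,u\rangle^2\bigr)^k\in E_k.
$$
The function $v_k-\langle b,\cdot\rangle$ is Lipschitz and vanishes on the equator $S\cap\theta^\perp$. The function $s_{\theta'}-s_\theta$ is supported within distance $O(|\theta'-\theta|)$ of this equator. The integral of their product is therefore $O(|\theta'-\theta|^2)$, which shows that
$$
\nabla\varphi_{v_k}(\theta)=\kappa b=\nabla\varphi_v(\theta).
$$
By (B.5), the symmetry of $A$, and (B.4),
$$
A(v,v)=A(v_k,v_k)\le\gamma_k:=\frac{\max_S|\nabla\varphi_v|^2}{\kappa^2r_1}\int(1-u_1^2)^{2k}d\omega.
$$

*Step 3. Passage to the limit.* The singular part of the Hessian is negative semidefinite, so $\partial_v^2r\le\gamma_k$ in the sense of distributions on $V\cap(y_0+E_k)$. Since $r$ is continuous, $t\mapsto r(y_0+tv)-\gamma_kt^2/2$ is concave on $\{t:y_0+tv\in V\}$. As $k\to\infty$, $\gamma_k\to0$. Thus $r$ is concave in $V$ along every odd polynomial direction. These directions are dense in $\mathcal H$, and the lemma follows. ∎

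Let $\mathcal M^\circ=\{m\in\mathcal M:\|m^{\rm o}\|_1<1\}$. This set is convex, relatively open and dense in $\mathcal M$. It contains all densities that are positive almost everywhere.

**Lemma 5 (Level sets).** *For every $c$, the set $\{m\in\mathcal M^\circ:\Psi(m)>c\}$ has countably many connected components. Each has the form*
$$
\{m\in\mathcal M^\circ:m(H_\theta)>a(\theta)\text{ for all }\theta\in\Theta\}\tag{B.6}
$$
*for an upper semicontinuous function $a:\Theta\to[0,1)$.*

**Proof.** The open set $C\subset\mathcal H$ has countably many components $C_j$.

*Step 1. Each $C_j$ is convex.* Join two of its points by a polygonal path in $C_j$. The convex hull $T$ of the path is a compact finite-dimensional subset of $\Omega$. Choose $\varepsilon>0$ smaller than both $\min_Tr_0$ and the minimum of $r$ on the path.

The compact set $T\cap\{r\ge\varepsilon\}$ is locally convex. Indeed, it coincides with $T$ near points where $r>\varepsilon$, while points where $r=\varepsilon$ belong to $U$ and are covered by Lemma 4. By the Tietze–Nakajima theorem, the component of this set containing the path is convex. Hence the segment joining the two points lies in $C_j$.

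*Step 2. Description by hemispheres.* Put $\beta_j(\theta)=\inf_{y\in C_j}\varphi_y(\theta)$, an upper semicontinuous function on $\Theta$, and define
$$
B_j=\{y\in L^1(\omega):y\text{ is odd},\ \|y\|_1<1,\ \varphi_y>\beta_j\text{ on }\Theta\}.
$$
For $y\in B_j$, the function $\varphi_y-\beta_j$ has a positive minimum. Hence $B_j$ is convex and open in the space of odd integrable functions. Since $C_j$ is open, $C_j\subset B_j\cap\mathcal H$.

If this inclusion were strict, $B_j\cap\mathcal H$ would contain a boundary point $z$ of $C_j$. Take $y_k\in C_j$ tending to $z$. Then $r(y_k)\to0$ and $r_0(z)>0$, so $y_k\in U$ eventually. With $\theta_k=\theta(y_k)$, the points $z_k=y_k-r(y_k)s_{\theta_k}$ lie outside $C_j$ and tend to $z$.

A hyperplane separating $z_k$ from the open convex set $C_j$ must be tangent at $z_k$ to the ball of radius $r(y_k)$ about $y_k$. Its normal is therefore $s_{\theta_k}$, and $\varphi_{z_k}(\theta_k)=\beta_j(\theta_k)$. Thus $z_k\notin B_j$, contrary to the openness of $B_j$. We conclude that $C_j=B_j\cap\mathcal H$.

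*Step 3. From $L^2$ to $L^1$.* The formula in (b) defines $\Phi$ as a continuous function on the open unit ball of odd integrable functions, in which $\Omega$ is dense. By density, the sets $B_j$ are disjoint, and $\Phi\ge c$ on each of them. We show that their union is $\{\Phi>c\}$.

If $\Phi(y)>c$, then $\Phi>c$ on an $L^1$ ball about $y$. The square integrable elements of this ball form a convex set, so they lie in a single $C_j$. Thus $\varphi_{y'}\ge\beta_j$ for every $y'$ in the ball. Taking $y'=y-\varepsilon s_\theta$ gives $y\in B_j$.

Conversely, let $y\in B_j$, and fix $y_*\in C_j$. For $c<c'<\Phi(y_*)$, consider the component of $\Omega\cap\{\Phi>c'\}$ containing $y_*$, and let $\beta^{c'}$ be its associated function. As $c'\downarrow c$, these components increase to $C_j$, by compactness of segments. Hence $\beta^{c'}\downarrow\beta_j$. The compact sets $\{\theta\in\Theta:\varphi_y(\theta)\le\beta^{c'}(\theta)\}$ decrease to the empty set, so one of them is empty. Step 2 at that level and density give $\Phi(y)\ge c'>c$.

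Finally, $\Psi(m)=\Phi(m^{\rm o})$ on $\mathcal M^\circ$ by Lemma 3. With $a=(1+\beta_j)/2$, the sets (B.6) are nonempty, disjoint, convex and relatively open, and their union is the level set. They are therefore its components. ∎

**Proof of Theorem 1.** Halfspace depth is rotation invariant and satisfies Q.1–Q.3, which proves sufficiency.

For necessity, note that $\Psi$ is invariant under the rotation group, which is connected and acts continuously on $\mathcal M^\circ$. Each component in Lemma 5 is therefore invariant. By (B.6), it equals
$$
\{m\in\mathcal M^\circ:\mathrm{hd}(m)>\max_Sa\},\qquad\text{where }\mathrm{hd}(m)=\min_\theta m(H_\theta).
$$
As this holds for every $c$, on $\mathcal M^\circ$ the inequality $\mathrm{hd}(m)\le\mathrm{hd}(m')$ implies $\Psi(m)\le\Psi(m')$.

Fix $\theta$. For $0\le t\le1/2$, the density $m_t=1+(1-2t)s_\theta$ has $\mathrm{hd}(m_t)=t$, and it belongs to $\mathcal M^\circ$ if $t>0$. Hence $\psi(t)=\Psi(m_t)$ is continuous and nondecreasing. Since $0<\mathrm{hd}\le1/2$ on $\mathcal M^\circ$, we have $\Psi=\psi\circ\mathrm{hd}$ there. By continuity this holds on $\mathcal M$. ∎

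**Proof of Theorem 2 and Corollary 1.** Each term in (3.1) is ordinal and is a nondecreasing function of $\langle\theta,x\rangle$. This proves sufficiency in Theorem 2.

For necessity, choose $m_K\in\mathcal M$ carried by $K\cap S$. Then $m_K(H_\theta)=1$ for all $\theta\in\Theta$. Every function $a$ in Lemma 5 has $\max_\Theta a<1$. Thus every component contains $(1-\varepsilon)m_K+\varepsilon$ for all small $\varepsilon>0$, and each level set has at most one component.

Define the nondecreasing functions
$$
\psi_\theta(t)=\sup\{\Psi(m'):m'\in\mathcal M,\ m'(H_\theta)\le t\}.
$$
Clearly $\Psi(m)\le\psi_\theta(m(H_\theta))$ for all $m\in\mathcal M$ and all $\theta$. Given $c>\Psi(m)$, it remains to find $\theta\in\Theta$ with $\psi_\theta(m(H_\theta))\le c$.

This is immediate if $\Psi\le c$ on $\mathcal M$. Otherwise, let (B.6) be the unique component at level $c$, and let $m_*$ belong to it. If $m(H_\theta)\ge a(\theta)$ on all of $\Theta$, then $(1-\varepsilon)m+\varepsilon m_*$ belongs to (B.6) for every $\varepsilon\in(0,1)$. This would give $\Psi(m)\ge c$. Hence $m(H_\theta)<a(\theta)$ for some $\theta\in\Theta$. On the other hand, every $m'\in\mathcal M$ with $\Psi(m')>c$ is a limit of elements of (B.6), and so satisfies $m'(H_\theta)\ge a(\theta)$. Therefore $\psi_\theta(m(H_\theta))\le c$.

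The choice $\Theta=\Theta_K$ gives Theorem 2, and the standard basis gives Corollary 1. ∎

**Proof of Theorem 3.** By Lemma 5, two elements of $\mathcal M^\circ$ with the same hemisphere probabilities have the same value of $\Psi$. Mixing with the uniform density extends this to $\mathcal M$.

If $P$ has a positive density, then $x\mapsto P_x$ is a continuous map into $\mathcal M^\circ$. A nonempty region is connected by Q.3, so its image lies in one of the sets (B.6). The region is then the preimage of that set. ∎

## Appendix C: Section 4 proofs

**Proof of Corollary 2.** Nagy [21] proved that the two distributions with characteristic functions $\exp\{-(\sum_j|t_j|)^{1/2}\}$ and $\exp\{-\sum_j|t_j|^{1/2}\}$ have the same halfspace depth everywhere. Both characteristic functions are integrable, so the distributions belong to $\mathcal P$. Together with Theorem 1, this settles the rotation invariant case.

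In the monotone case, by Theorem 2 it suffices to find distinct distributions with the same projections in all directions of $\Theta_K$. We use a classical construction; see [2]. The closed double cone $\mathbb R\Theta_K$ is not all of $\mathbb R^d$, because it contains no nonzero vector orthogonal to an interior point of $K$. Let $f\ne0$ be a real Schwartz function whose Fourier transform is supported outside this double cone. Then $\int f=0$, and the projections of $f$ in the directions of $\Theta_K$ vanish. If $p$ is the multivariate Cauchy density, then $p$ and $p+\varepsilon f$ are the required densities for small $\varepsilon>0$. ∎

**Proof of Theorem 4.** We move mass of order $\delta$ across a spherical contour, while changing every relevant direction law by only $o(\delta)$.

*Step 1. Choice of a contour.* Let $T(t)$ be the common value of the probability that $D(X;P)>t$. If the common law is a point mass, then $D(\cdot;P)$ equals one fixed constant for every $P$ with a positive density. By Q.1, $D$ is constant. We therefore assume that the law is not a point mass.

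Let $P$ be uniform on the unit ball. By rotation invariance, $D(x;P)=q(|x|)$, and $q$ is not constant on $[0,1]$. A translation by $h$ changes $P$ by $O(|h|)$ in total variation, so $q$ is Lipschitz. The set on which $q'$ vanishes or fails to exist is mapped by $q$ to a null set. Since $T$ is differentiable almost everywhere, there is $\rho_0\in(0,1)$ such that $q'(\rho_0)\ne0$ and $T$ is differentiable at $c=q(\rho_0)$.

*Step 2. A perturbation with small direction laws.* Regard $\omega$ as a probability measure on $\mathbb R^d$. Its direction law at $z$ has the density
$$
\omega_z(u)=\sum_{t>0:\ |z-tu|=1}\frac{t^{d-1}}{|\langle z-tu,u\rangle|}.
$$
At any fixed $z$, this expression is continuous in $z$ for almost every $u$, since $d\ge2$ and the tangent directions form a null set. By Scheffé's lemma, $z\mapsto\omega_z$ is continuous in $L^1$, and hence uniformly continuous on bounded sets.

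Let $\omega^\rho$ be the uniform distribution on the sphere of radius $\rho$. Its direction law at $x$ is $\omega_{x/\rho}$. For a small fixed $\kappa>0$, set
$$
\eta=\kappa\operatorname{sign}(q'(\rho_0))\int_{\rho_0}^{\rho_0+\delta}\bigl(\omega^\rho-\omega^{\rho-\delta}\bigr)d\rho .
$$
For all small $\delta$, the measure $P'=P+\eta$ belongs to $\mathcal P$ and is carried by the unit ball. Uniform continuity gives $\sup_{|x|\le1}\|\eta_x\|_1=o(\delta)$. By the construction preceding (2.1), $\Psi$ is Lipschitz. Hence
$$
\gamma:=\sup_{|x|\le1}|D(x;P')-D(x;P)|=o(\delta).
$$

*Step 3. Change of probability content.* Since $q'(\rho_0)\ne0$ and $\gamma=o(\delta)$, the signed measure $\eta$ gives mass $\kappa\delta-o(\delta)$ to the set $\{x:q(|x|)>c+\gamma\}$. Therefore
$$
\begin{aligned}
T(c)=P'\{x:D(x;P')>c\}&\ge P'\{x:q(|x|)>c+\gamma\}\\
&=T(c+\gamma)+\kappa\delta-o(\delta)=T(c)+\kappa\delta-o(\delta).
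\end{aligned}
$$
This is impossible for small $\delta$. ∎
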